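\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem*{ThmI}{Theorem I (Bilu and Luca \cite{BL})}
\newtheorem*{ThmII}{Theorem II (Verzobio \cite{Ve})}
\newtheorem*{ThmIII}{Theorem III (Masser \cite{Ma})}
\newtheorem*{ThmIV}{Theorem IV (Philippon \cite{Ph})}
\newtheorem*{Rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Primitive divisors and the degree]{A polynomial bound in the degree for primitive divisors of elliptic divisibility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

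\begin{abstract}
Silverman, and Cheon and Hahn, proved that if $P$ is an algebraic point of infinite order on an elliptic curve $E$ over a number field $k$, then every large integer $n$ is the order of $P$ modulo some prime ideal. The known effective threshold for $n$ is exponential in the degree $d$ of $P$ over $k$ and involves the discriminant of its field of definition. In this paper we show that $n>\max\{C,d^{\kappa+\epsilon}\}$ suffices, where $\kappa=\max\{9/2,[k:\Q]+2\}$ and $C$ is effective and depends only on $E$, $k$, and $\epsilon$. The prime ideal can be chosen with residue characteristic larger than a fixed power of $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec-Intro}

Let $k$ be a number field with $[k:\Q]=f$, and let $E$ be the elliptic curve
$$y^2=x^3+Ax+B,\qquad A,B\in\mathcal{O}_k,$$
with discriminant $\Delta$. Let $K$ be an extension of $k$ of degree $d$, and $P\in E(K)$ a point of infinite order. For $n\geq1$ let $\mathfrak{D}_n$ be the denominator ideal of $x(nP)$ in $\mathcal{O}_K$. These ideals form the elliptic divisibility sequence of $P$. A prime ideal $\mathfrak{p}$ of $K$ is a \emph{primitive divisor} of $\mathfrak{D}_n$ if it divides $\mathfrak{D}_n$ and none of $\mathfrak{D}_1,\dots,\mathfrak{D}_{n-1}$. For $\mathfrak{p}\nmid\Delta$ this says that $P$ has order exactly $n$ modulo $\mathfrak{p}$.

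For the multiplicative group the existence of primitive divisors goes back to Zsigmondy \cite{Zs}. Schinzel \cite{Sch} proved that for an algebraic number the threshold depends on the degree alone. Stewart \cite{Ste} made this explicit under a coprimality hypothesis, and the general explicit form is as follows.

\begin{ThmI}
Let $\gamma\neq0$ be an algebraic number of degree $d$ that is not a root of unity. If $n\geq\max\{2^{d+1},10^{30}d^9\}$, then $\gamma$ has order exactly $n$ modulo some prime ideal of $\Q(\gamma)$.
\end{ThmI}

On elliptic curves, Silverman \cite{Si88} for $K=\Q$ and Cheon and Hahn \cite{CH} for every $K$ showed that $\mathfrak{D}_n$ has a primitive divisor for all large $n$. Their proofs rest on Siegel's theorem and are ineffective. (See \cite{EMW} and \cite{In} for special families of curves, \cite{IS} for bounds on the number of exceptional $n$, and \cite{Str} for sequences indexed by endomorphisms.)

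\begin{ThmII}
There is an effectively computable constant $C(E/K)$, depending only on $K$ and the equation of $E$, such that $\mathfrak{D}_n$ has a primitive divisor for all $n>C(E/K)$.
\end{ThmII}

The constant given in \cite{Ve} is at least $\max\{e^{D},p_K^{2D+1}\}$, where $D=[K:\Q]$ and $p_K$ is the greatest prime factor of twice the discriminant of $K$. It is therefore unbounded on the quadratic extensions of $k$, and it is at least exponential in the degree. This leaves the problem of finding a threshold that depends on $K$ only through its degree, as in Schinzel's theorem, and of deciding whether it grows polynomially. We prove that it does.

\begin{Thm}\label{Thm-Main}
Let $\kappa=\max\{9/2,f+2\}$ and $0<\epsilon<1$. There is an effectively computable constant $C=C(E,k,\epsilon)$ with the following property. For every extension $K/k$ of degree $d$, every $P\in E(K)$ of infinite order, and every integer
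$$n>\max\{C,d^{\kappa+\epsilon}\},$$
the ideal $\mathfrak{D}_n$ has a primitive divisor. Moreover, it has one lying above a rational prime
$$p>\left(n^{2-\epsilon}d^{-4}\right)^{1/(2f+1)}.$$
\end{Thm}

When $k=\Q$ the condition $n>\max\{C,d^5\}$ is thus sufficient, and for fixed $d$ we obtain $p\gg n^{2/3-\epsilon}$, whereas Hasse's bound gives only $p\gg n^{1/d}$. The exponent $\kappa$ cannot be replaced by a number smaller than $1/2$. (See the remark in Section \ref{Sec-Proof}.) We do not determine the best exponent. Nor do we address the conjecture, recalled in \cite{Ve}, that for minimal equations the threshold can be taken independent of $E$.

The proof requires two lower bounds for the distance from $P$ to a torsion point, both polynomial in $d$ and exactly linear in the height of $P$ on the logarithmic scale. At the finite places (Section \ref{Sec-Finite}) we apply the characteristic polynomial of Frobenius to $P$. This device comes from work on the Tate--Voloch conjecture (\cite{TV}, \cite{Sca}).

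At the infinite places David's bound \cite{Da} for linear forms in elliptic logarithms is not linear in the height. Ably and Gaudron \cite{AG} obtained linearity for curves with complex multiplication. (See also the discussion in \cite{Ya}.) In Sections \ref{Sec-Matrix} and \ref{Sec-Infinite} we prove the bound we need for every $E$, using an interpolation determinant in the manner of Laurent \cite{La}. The idea that integrality of expansions along an algebraic subgroup removes the extra logarithm of the height is due to Gaudron \cite{Ga}.

\section{Outline of the method}\label{Sec-Outline}

Unless we say otherwise, implied constants are effective and depend only on $k$, $A$, and $B$. We put $\Qb_\infty=\C$ and normalize $|p|=1/p$ on $\Qb_p$. For $p\leq\infty$, an embedding $\iota:\Qb\to\Qb_p$, and $Q\in E(\Qb)\setminus\{O\}$, set
$$\ell_\iota(Q)=\tfrac12\log\max\{1,|\iota x(Q)|\}.$$
Let $\hh$ be the canonical height, normalized so that $\hh(Q)=\frac12h(x(Q))+O(1)$. If $Q\neq O$ is defined over a number field $K'\supseteq k$, then
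\begin{equation}\label{Height}
\frac{1}{[K':\Q]}\sum_{p\leq\infty}\ \sum_{\iota:K'\to\Qb_p}\ell_\iota(Q)=\hh(Q)+O(1).
\end{equation}
All terms are nonnegative. Writing $K'_\iota$ for the completion at $\iota$, we get Liouville's inequality
\begin{equation}\label{Liouville}
\ell_\iota(Q)\ll\frac{[K':\Q]}{[K'_\iota:\Q_p]}\left(\hh(Q)+1\right).
\end{equation}

The argument has the same frame as \cite{Si88} and \cite{CH}, with the inclusion--exclusion used in \cite{Str}. Its steps are the following.
\begin{itemize}
\item[$(i)$] Set
$$\Phi_\iota=\sum_{m\mid n}\mu(n/m)\,\ell_\iota(mP).$$
Since $\hh(mP)=m^2\hh(P)$, formula (\ref{Height}) gives
\begin{equation}\label{Main}
\frac{1}{[K:\Q]}\sum_{p\leq\infty}\ \sum_{\iota:K\to\Qb_p}\Phi_\iota
=n^2\hh(P)\prod_{p\mid n}\left(1-p^{-2}\right)+O\left(2^{\omega(n)}\right),
\end{equation}
where $\omega(n)$ is the number of prime factors of $n$. The product exceeds $1/2$.
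\item[$(ii)$] A prime of good reduction that is not a primitive divisor contributes little to (\ref{Main}), unless it lies above a prime $p\mid n$ with $p\leq fd+1$.
\item[$(iii)$] For these primes, for the bad primes, and for all other small primes, we bound $\ell_\iota(mP)$ directly. The size of the residue field of $K$, which is a source of exponential terms in Theorems I and II, does not enter this bound.
\item[$(iv)$] We bound $\ell_\iota(mP)$ at the infinite places.
\item[$(v)$] If no primitive divisor of the required kind exists, then $(ii)$--$(iv)$ bound the left side of (\ref{Main}) by a linear function of $\hh(P)$. We divide by $\hh(P)$ and apply the next theorem.
\end{itemize}

\begin{ThmIII}
If $[K:k]=d$ and $P\in E(K)$ has infinite order, then
$$\hh(P)\gg d^{-3}(\log 2d)^{-2}.$$
\end{ThmIII}

\section{Divisors that are not primitive}\label{Sec-Nonprimitive}

This section carries out step $(ii)$. Let $F$ be a finite extension of $\Q_p$, and consider a Weierstrass equation over $\mathcal{O}_F$ with good or split multiplicative reduction. Let $E_1\subset E(\Qb_p)$ be the kernel of reduction. For $Q\in E_1$ put $\nu(Q)=\ord_p(x(Q)/y(Q))$, where $\ord_pp=1$ and $\nu(O)=\infty$. Then $\nu(Q)>0$ and $\frac12\log|x(Q)|=\nu(Q)\log p$.

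\begin{Lem}\label{Lem-Formal}
Let $Q\in E_1$ and let $m,e$ be positive integers.
\begin{itemize}
\item[$(i)$] For $c>0$ the points with $\nu\geq c$ form a subgroup stable under $\operatorname{Gal}(\Qb_p/F)$.
\item[$(ii)$] If $p\nmid m$ or $\nu(Q)>1/(p-1)$, then $\nu(mQ)=\nu(Q)+\ord_pm$.
\item[$(iii)$] If $\nu(Q)\geq1/e$, there is $j\geq0$ with $p^j\leq2e$ and $\nu(p^jQ)>1/(p-1)$.
\end{itemize}
\end{Lem}

\begin{proof}
Points $(i)$ and $(ii)$ are standard properties of the formal group. (See IV.2.3, IV.6.4, and VII.2.2 of \cite{Si}.)

For $(iii)$, let $j\geq0$ be minimal with $p^j/e>1/(p-1)$. Then $p^j\leq pe/(p-1)\leq2e$. By IV.4.4 of \cite{Si} we have $\nu(pR)\geq\min\{1+\nu(R),p\nu(R)\}$ for $R\in E_1$. For $i<j$ we have $1+p^i/e\geq p^{i+1}/e$. Induction gives $\nu(p^iQ)\geq p^i/e$ for all $i\leq j$.
\end{proof}

\begin{Prop}\label{Prop-Nonprimitive}
Let $p\nmid N_{k/\Q}\Delta$, and suppose that the prime of $K$ defined by $\iota:K\to\Qb_p$ is not a primitive divisor of $\mathfrak{D}_n$. If $p\nmid n$, then $\Phi_\iota=0$. If $p>fd+1$, then $\Phi_\iota\in\{0,\log p\}$.
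\end{Prop}

\begin{proof}
Let $r\neq n$ be the order of the reduction of $P$. We have $\ell_\iota(mP)=0$ unless $r\mid m$, so we may assume that $r\mid n$. Since $\nu(rP)\geq1/(fd)$, Lemma \ref{Lem-Formal} $(ii)$ applies in both cases and gives
$$\Phi_\iota=\sum_{m\mid n/r}\mu\left(\frac{n}{rm}\right)\left\{\ell_\iota(rP)+\ord_p(m)\log p\right\}.$$
As $n/r>1$, this equals $\log p$ if $n/r$ is a power of $p$, and $0$ otherwise.
\end{proof}

\section{The finite places}\label{Sec-Finite}

Our next aim is an upper bound for $\ell_\iota(mP)$ when $p<\infty$. We keep the notation of Section \ref{Sec-Nonprimitive}. Let $q$ be the cardinality of the residue field of $F$, and let $\sigma\in\operatorname{Gal}(\Qb_p/F)$ induce the $q$-th power map on the residue field of $\Qb_p$. Set
$$\chi(X)=\begin{cases}
X^2-aX+q&\text{if the reduction is good,}\\
X-q&\text{if it is split multiplicative,}
\end{cases}$$
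where $a$ is the trace of Frobenius. Evaluated at the Frobenius map, $\chi$ annihilates the group of nonsingular points of the reduced curve. Its roots have modulus $\sqrt q$ or $q$.

\begin{Lem}\label{Lem-Frobenius}
Let $F'/F$ be finite, and let $e$ be the ramification index of $F'$ over $\Q_p$. If $R\in E(F')$ has nonsingular reduction, then $\chi(\sigma)R\in E_1$ and $\nu(\chi(\sigma)R)\geq1/e$.
\end{Lem}

\begin{proof}
Let $F_0$ be the maximal unramified extension of $F$ in $F'$. By Hensel's lemma some $R_0\in E(F_0)$ has the same reduction as $R$. Then $\nu(R-R_0)\geq1/e$, and Lemma \ref{Lem-Formal} $(i)$ gives $\nu(\chi(\sigma)(R-R_0))\geq1/e$. Since $\sigma F_0=F_0$, the point $\chi(\sigma)R_0$ lies in $E(F_0)$. It reduces to $O$, so $\nu(\chi(\sigma)R_0)\geq1/e$ as well. Adding the two points proves the lemma.
\end{proof}

\begin{Prop}\label{Prop-Finite}
Let $p<\infty$, $\iota:\Qb\to\Qb_p$, and $m\geq1$.
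\begin{itemize}
\item[$(i)$] If $p\nmid N_{k/\Q}\Delta$, then
$$\ell_\iota(mP)\ll p^{2f}d^4\,\hh(P)+d^3+\log m.$$
\item[$(ii)$] If $p\mid N_{k/\Q}\Delta$, then
$$\ell_\iota(mP)\ll d^5\,\hh(P)+d^3+\log m.$$
\end{itemize}
\end{Prop}

\begin{proof}
We identify $\Qb$ with its image under $\iota$.

$(i)$ Take $F=k_\iota$ and $F'=K_\iota$, so that $q\leq p^f$ and $e\leq fd$. The automorphism $\sigma$ restricts to an element of $\operatorname{Gal}(\Qb/k)$. Put $Q=\chi(\sigma)P$.

We have $\sigma^NP=P$ for some $N\geq1$, and $\chi$ is coprime to $X^N-1$ in $\Q[X]$. Hence $Q$ has infinite order. Since $\hh^{1/2}$ is a Galois invariant seminorm,
$$\hh(Q)\leq(1+|a|+q)^2\,\hh(P)\ll q^2\,\hh(P).$$
The point $Q$ is defined over the compositum of $K$, $\sigma K$, and $\sigma^2K$. This field has degree at most $fd^3$ over $\Q$, and its local degree at $\iota$ is at least $e$.

By Lemmas \ref{Lem-Frobenius} and \ref{Lem-Formal} $(iii)$ there is $p^j\leq2e$ with $\nu(p^jQ)>1/(p-1)$. We may assume that $mP\in E_1$. As $mQ=\chi(\sigma)(mP)$, Lemma \ref{Lem-Formal} gives
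\begin{equation}\label{Chain}
\nu(mP)\leq\nu(mQ)\leq\nu(mp^jQ)=\nu(p^jQ)+\ord_pm.
\end{equation}
By (\ref{Liouville}),
$$\ell_\iota(p^jQ)\ll\frac{d^3}{e}\left(e^2q^2\,\hh(P)+1\right)\ll q^2d^4\,\hh(P)+d^3,$$
which proves $(i)$.

$(ii)$ Fix a finite extension $k_1/k$ over which $E$ has good or split multiplicative reduction at every finite place. We replace $k$ by $k_1$ and $K$ by $Kk_1$, and use a minimal equation over the completion of $k_1$. Only finitely many completions occur. So $q\ll1$, $e\ll d$, and the change of equation alters $\ell_\iota$ by $O(1)$. If the reduction is good, the proof of $(i)$ applies.

Otherwise, the points with nonsingular reduction have index $c=-e\ord_pj(E)\ll e$ in $E(F')$, by VII.6.1 of \cite{Si}. Put $Q=(\sigma-q)(cP)$. As before, $Q$ has infinite order and (\ref{Chain}) holds with some $p^j\leq2e$. Now $\hh(Q)\ll e^2\hh(P)$, and the compositum of $K$ and $\sigma K$ has degree $O(d^2)$. Therefore
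$$\ell_\iota(p^jQ)\ll\frac{d^2}{e}\left(e^4\,\hh(P)+1\right)\ll d^5\,\hh(P)+d^2,$$
which proves $(ii)$.
\end{proof}

\section{The interpolation matrix}\label{Sec-Matrix}

In this section and the next we fix an embedding $K\subset\C$. Here we construct a matrix over $K$ and prove that it has full rank.

Let $\Lambda$ be the period lattice of $E$ and $\exp_E:\C\to E(\C)\subset\mathbb{P}^2$ the Weierstrass parametrization. Multiplying $(\wp,\wp'/2,1)$ by the cube of the Weierstrass sigma function, we obtain an entire map $\Theta:\C\to\C^3\setminus\{0\}$ that represents $\exp_E$. By quasi-periodicity,
\begin{equation}\label{Theta}
\bigl|\log\|\Theta(z)\|\bigr|\ll1+|z|^2,
\end{equation}
where $\|\cdot\|$ is the maximum norm.

Let $g\in\{1,2\}$ and $n\geq1$. We are given periods $\eta=(\eta_1,\dots,\eta_g)\in\Lambda^g$ and a vector $\theta=(a_1/n,\dots,a_g/n)$ with integers $0\leq a_i<n$. Put
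$$\beta=\theta\cdot\eta=\sum_{i=1}^g\frac{a_i}{n}\eta_i,\qquad \Omega=\max\{1,|\eta_1|,\dots,|\eta_g|\}.$$
Let $b_1,b_2,b_3$ be large integers, chosen in this order and depending only on $E$ and $k$. Until they are fixed in Lemma \ref{Lem-Determinant}, implied constants do not depend on them. Set
\begin{gather*}
S=\lceil b_3d\log3n\rceil,\qquad S_1=b_1S,\qquad \rho=\lceil b_2S\Omega^2\rceil,\\
L_0=S\rho^g,\qquad L=\lceil L_0(1+d\,\hh(P))\rceil,\qquad T=\rho L,\qquad N=3^{g+1}L_0L^g.
\end{gather*}
Note that $L_0\leq L\leq T$ and $\log N\ll L$.

The forms of multidegree $(L_0,L,\dots,L)$ on $(\mathbb{P}^2)^{g+1}$, taken modulo the ideal of $G=E^{g+1}$, make up a space of dimension $N$. Choose a basis $M_1,\dots,M_N$ consisting of monomials. We identify $H=\sum c_iM_i$ with $(c_i)\in\C^N$.

Let $t=-x/y$, and let $\phi(t)=(t,-1,-1/y)\in\mathcal{O}_k[[t]]^3$ be the projective coordinates of the point with parameter $t$. The formal group law $\oplus$ and the series $[m](t)$ also have coefficients in $\mathcal{O}_k$. (See Chapter IV of \cite{Si}.)

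For each integer $s$ with $0\leq s\leq3S_1$, choose coordinates $\mathbf{p}_s\in K^3$ of $sP$. By \cite{BoLe} there are two triples of forms of bidegree $(2,2)$ over $\mathcal{O}_k$ such that each represents the addition on $E$ wherever it is nonzero, and at every pair of points one of them is nonzero. Let $\mathcal{A}_s$ be one that is nonzero at $(sP,O)$. For $\mathbf{t}=(t_1,\dots,t_g)$ put $t_0=[a_1](t_1)\oplus\dots\oplus[a_g](t_g)$ and
\begin{equation}\label{Hs}
H_s(\mathbf{t})=H\bigl(\mathcal{A}_s(\mathbf{p}_s,\phi(t_0)),\ \phi([n](t_1)),\dots,\phi([n](t_g))\bigr).
\end{equation}

Let $z_i$ be $n$ times the small elliptic logarithm of the point with parameter $t_i$, and let $z=(z_1,\dots,z_g)$. The arguments of $H$ in (\ref{Hs}) are then coordinates of the point
\begin{equation}\label{Point}
\bigl(sP+\exp_E(\theta\cdot z),\ \exp_Ez_1,\dots,\exp_Ez_g\bigr).
\end{equation}
The map $\mathbf{t}\mapsto z$ is invertible near $0$. So the order of $H_s$ at $0$ is the order of $H$ at $(sP,O,\dots,O)$ along the hyperplane
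$$W=\{(\theta\cdot z,z)\mid z\in\C^g\}\subset\C^{g+1}=\Lie G.$$

Let $\mathcal{M}$ be the matrix of the linear map sending $H\in\C^N$ to the coefficients of $\mathbf{t}^\tau$ in $H_s$, for $0\leq s\leq3S_1$ and $|\tau|<T$. Its rows are indexed by the pairs $(s,\tau)$.

\begin{Lem}\label{Lem-Entries}
An entry $\alpha$ in the row $(s,\tau)$ of $\mathcal{M}$ belongs to $K$, and for $\iota:K\to\Qb_p$ we have
$$|\iota\alpha|\leq\begin{cases}
\|\iota\mathbf{p}_s\|^{2L_0}&\text{if $p<\infty$,}\\
\|\iota\mathbf{p}_s\|^{2L_0}\exp\{O(T\log3n)\}&\text{if $p=\infty$.}
\end{cases}$$
\end{Lem}

\begin{proof}
The entry is the value at $\mathbf{p}_s$ of a form of degree $2L_0$ over $\mathcal{O}_k$. This settles the case $p<\infty$.

The coordinates $(-x/y,-1,-1/y)$ of $\exp_Ez$ are holomorphic near $z=0$, and $k$ has finitely many complex embeddings. Hence there is $c_0>0$, depending only on $E$ and $k$, with the following property. For every complex embedding, on the polydisc
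$$\mathcal{U}=\{\mathbf{t}\mid |t_i|\leq c_0/n\text{ for all }i\}$$
we have $|z_i|\leq1$, and the functions $\phi(t_0)$ and $\phi([n](t_i))$ are holomorphic and $O(1)$. If $H$ is a monomial, then $|H_s|\leq\|\mathbf{p}_s\|^{2L_0}e^{O(L)}$ on $\mathcal{U}$. Cauchy's inequality gives the second bound.
\end{proof}

We quote Th\'eor\`eme 2.1 of \cite{Ph} for the group $G=E^{g+1}$. Degrees of subgroups are taken with respect to $\mathcal{O}(L_0,L,\dots,L)$.

\begin{ThmIV}
Let $\Sigma\subset G(\C)$ be a finite set containing $0$, and let $T'\geq0$ be an integer. Suppose that a form of multidegree $(L_0,L,\dots,L)$, not identically zero on $G$, vanishes along $W$ to order at least $(g+1)T'+1$ at every sum of $g+1$ elements of $\Sigma$. Then there is a connected algebraic subgroup $G'\neq G$ such that
$$\binom{T'+w}{w}\,\bigl|(\Sigma+G')/G'\bigr|\,\deg G'\ll L_0L^g,$$
where $w=\dim W/(W\cap\Lie G')$.
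\end{ThmIV}

The rank of $\mathcal{M}$ is controlled by the following condition:
\begin{equation}\label{Condition}
r\cdot\theta\notin\Z\qquad\text{for all }r\in\Z^g\text{ with }0<|r|^2\leq\rho.
\end{equation}

\begin{Prop}\label{Prop-Rank}
If (\ref{Condition}) holds and $b_1,b_2$ are large enough, then $\mathcal{M}$ has rank $N$.
\end{Prop}

\begin{proof}
Suppose that $H\neq0$ lies in the kernel. We apply Theorem IV with $T'=\lfloor(T-1)/3\rfloor$ and $\Sigma=\{(sP,O,\dots,O)\mid0\leq s\leq S_1\}$. It gives a subgroup $G'$ of dimension $j\leq g$ with
\begin{equation}\label{Zero}
T^w\,\bigl|(\Sigma+G')/G'\bigr|\,\deg G'\ll L_0L^g.
\end{equation}

Assume first that $G'$ contains $E\times\{O\}^g$. Then $G'=E\times G''$ with $\dim G''=j-1$. So $w=g+1-j\geq1$ and $\deg G'\geq L_0L^{j-1}$. Now (\ref{Zero}) gives $\rho^w\ll1$, which is false for large $b_2$.

Therefore $G'$ meets $E\times\{O\}^g$ in a finite group. Since $P$ has infinite order, $|(\Sigma+G')/G'|=S_1+1$. The projection to the last $g$ coordinates is injective on $\Lie G'$. It maps the period lattice of $G'$ onto a sublattice $\Lambda'\subset\Lambda^g$ of rank $2j$.

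Let $V$ be the covolume of $\Lambda'$ in its real span, with $V=1$ if $j=0$. Nonzero vectors of $\Lambda^g$ have length $\gg1$, so $V\gg1$ by Minkowski's theorem. Up to a constant factor, $\deg G'$ is the volume of $G'$ for the Hermitian form $L_0|z_0|^2+L\sum_{i\geq1}|z_i|^2$. Thus $\deg G'\gg L^jV$.

If $\Lie G'\not\subset W$, then $w=g+1-j$. Since $T\geq L$, inequality (\ref{Zero}) gives $S_1L\ll L_0\leq L$, which is false for large $b_1$.

So $\Lie G'\subset W$ and $w=g-j$. With $L_0=S\rho^g$ and $T=\rho L$, inequality (\ref{Zero}) becomes
$$b_1V\ll\rho^j.$$
For large $b_1$ this excludes $j=0$. For $j\in\{1,2\}$, Minkowski's theorem gives a period $(\zeta_0,\dots,\zeta_g)\in\Lambda^{g+1}$ of $G'$ with
$$0<\sum_{i=1}^g|\zeta_i|^2\ll V^{1/j}\ll b_1^{-1/2}\rho.$$
It lies in $W$, so $\zeta_0=\sum_{i\geq1}\theta_i\zeta_i$. Write this equation in a fixed basis of $\Lambda$. One of the two coordinates yields a nonzero $r\in\Z^g$ with $r\cdot\theta\in\Z$ and $|r|^2\ll b_1^{-1/2}\rho$. For large $b_1$ this contradicts (\ref{Condition}).
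\end{proof}

\section{The infinite places}\label{Sec-Infinite}

Let $u\in\C$ satisfy $\exp_Eu=P$. We first show that if $u$ is very close to $\beta$, then $\mathcal{M}$ is small on a large subspace.

\begin{Lem}\label{Lem-Small}
Assume that $|u-\beta|\leq e^{-TS}$. There is a subspace $\mathcal{V}\subset\C^N$ of dimension at least $N/2$ with the following property. If $H\in\mathcal{V}$ has Euclidean norm $1$, then for $0\leq s\leq3S_1$ and $|\tau|<T$ the coefficient of $\mathbf{t}^\tau$ in $H_s$ has modulus at most
$$\|\mathbf{p}_s\|^{2L_0}\exp\left\{-TS+O\left(LS_1^2\Omega^2+T\log3n\right)\right\}.$$
\end{Lem}

\begin{proof}
Write $X=LS_1^2\Omega^2$. To $H$ we attach the entire function
$$\Psi(z)=H\bigl(\Theta(\theta\cdot z),\Theta(z_1),\dots,\Theta(z_g)\bigr),\qquad z\in\C^g.$$
Let $\mathcal{V}$ consist of those $H$ for which $\Psi$ vanishes to order at least $2T$ at $z=s\eta$ for $s=0,\dots,S-1$. The number of linear conditions is at most
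$$S(2T)^g=2^gL_0L^g\leq N/2.$$

Let $H\in\mathcal{V}$ have norm $1$. For $|\tau|<T$ the function
$$\Psi_\tau(v)=\frac{1}{\tau!}(\partial^\tau\Psi)(v\eta),\qquad v\in\C,$$
has zeros of order at least $T$ at $v=0,\dots,S-1$. By (\ref{Theta}) and Cauchy's inequality on unit polydiscs, $|\Psi_\tau(v)|\leq e^{O(X)}$ for $|v|=10S_1$. The maximum principle for $\Psi_\tau(v)\prod_{i=0}^{S-1}(v-i)^{-T}$ gives
\begin{equation}\label{Schwarz}
|\Psi_\tau(s)|\leq\left(\frac{3S_1}{9S_1}\right)^{TS}e^{O(X)}\leq e^{-TS+O(X)}\qquad(0\leq s\leq3S_1).
\end{equation}

Since $\Theta$ has no zero, (\ref{Point}) shows that there are holomorphic functions $\xi_0,\dots,\xi_g$ on $\mathcal{U}$ with
$$\mathcal{A}_s(\mathbf{p}_s,\phi(t_0))=\xi_0\,\Theta(su+\theta\cdot z),\qquad
\phi([n](t_i))=\xi_i\,\Theta(s\eta_i+z_i).$$
Putting $\Xi=\xi_0^{L_0}(\xi_1\cdots\xi_g)^L$, we have
$$H_s(\mathbf{t})=\Xi\cdot H\bigl(\Theta(su+\theta\cdot z),\Theta(s\eta_1+z_1),\dots,\Theta(s\eta_g+z_g)\bigr).$$
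As $|u|\leq2\Omega+1$, the lower bound in (\ref{Theta}) gives $|\Xi|\leq\|\mathbf{p}_s\|^{2L_0}e^{O(X)}$ on $\mathcal{U}$.

Replacing $u$ by $\beta$ turns the second factor into $\Psi(s\eta+z)$. By (\ref{Theta}) and Cauchy's inequality, it changes that factor by at most $|u-\beta|e^{O(X)}\leq e^{-TS+O(X)}$.

Next we replace $\Psi(s\eta+z)$ by $\sum_{|\tau|<T}\Psi_\tau(s)z^\tau$. This does not affect the terms of degree less than $T$ in $\mathbf{t}$. By (\ref{Schwarz}) the sum has modulus at most $T^ge^{-TS+O(X)}$ on $\mathcal{U}$. Cauchy's inequality on $\mathcal{U}$ introduces a further factor $\exp\{O(T\log3n)\}$ and proves the lemma.
\end{proof}

\begin{Lem}\label{Lem-Determinant}
The constants $b_1,b_2,b_3$ can be fixed so that (\ref{Condition}) implies
$$\log\frac{1}{|u-\beta|}\ll S^{g+3}\Omega^{2g+2}\left(1+d\,\hh(P)\right).$$
\end{Lem}

\begin{proof}
Suppose that $|u-\beta|\leq e^{-TS}$. By Proposition \ref{Prop-Rank} the matrix $\mathcal{M}$ has a nonzero $N\times N$ minor $\mathcal{D}\in K$. Let $(s_1,\tau_1),\dots,(s_N,\tau_N)$ be its rows, and for $\iota:K\to\Qb_p$ set
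$$\delta_\iota=\log|\iota\mathcal{D}|-2L_0\sum_{i=1}^N\log\|\iota\mathbf{p}_{s_i}\|.$$
The projective height of $\mathbf{p}_s$ is $O(S_1^2\hh(P)+1)$. So the product formula gives
\begin{equation}\label{Product}
-\sum_{p\leq\infty}\sum_\iota\delta_\iota\leq O\left(dNL_0\bigl(S_1^2\hh(P)+1\bigr)\right).
\end{equation}
By Lemma \ref{Lem-Entries} and $\log N\ll T$, we have $\delta_\iota\leq0$ for $p<\infty$ and $\delta_\iota\leq O(NT\log3n)$ for $p=\infty$.

At the chosen embedding $K\subset\C$, multiply the submatrix on the right by a unitary matrix whose first $\lceil N/2\rceil$ columns lie in $\mathcal{V}$. This leaves $|\mathcal{D}|$ unchanged. Lemma \ref{Lem-Small} bounds the first $\lceil N/2\rceil$ columns of the product, and Lemma \ref{Lem-Entries} bounds the others up to a factor $\sqrt N$. For this embedding we obtain
$$\delta_\iota\leq-\tfrac12NTS+O\left(NLS_1^2\Omega^2+NT\log3n\right).$$

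We insert these bounds in (\ref{Product}) and use $dL_0\hh(P)\leq L$ and $L_0\leq T$. The result is
$$TS\ll LS_1^2\Omega^2+dT\log3n\leq\left(\frac{b_1^2}{b_2}+\frac1{b_3}\right)TS.$$
With $b_1$ fixed as in Proposition \ref{Prop-Rank}, we choose $b_2$ and $b_3$ so large that this is impossible. Then
$$\log\frac1{|u-\beta|}<TS\ll S^2\rho^{g+1}\left(1+d\,\hh(P)\right),$$
and $\rho\ll S\Omega^2$.
\end{proof}

It remains to remove condition (\ref{Condition}). When it fails, we pass to a small multiple of $P$ and use one period fewer.

\begin{Prop}\label{Prop-Infinite}
For every $\iota:K\to\C$ and every $n\geq1$ we have
$$\ell_\iota(nP)\ll(d\log3n)^6\left(1+d\,\hh(P)\right).$$
\end{Prop}

\begin{proof}
The double pole of $\wp$ gives
\begin{equation}\label{Pole}
\ell_\iota(\exp_Ez)=-\log\dist(z,\Lambda)+O(1)\qquad(z\notin\Lambda).
\end{equation}
Take $g=2$ and let $\eta_1,\eta_2$ be a fixed basis of $\Lambda$, so that $\Omega\ll1$. After translating $u$ by a period we may choose $\theta$ with $\dist(nu,\Lambda)=n|u-\beta|$. Put $\varepsilon_0=|u-\beta|>0$. It suffices to prove that
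\begin{equation}\label{Goal}
\log(1/\varepsilon_0)\leq O\left(S^6\bigl(1+d\,\hh(P)\bigr)\right).
\end{equation}
If (\ref{Condition}) holds, this follows from Lemma \ref{Lem-Determinant}.

Otherwise $r\cdot\theta\in\Z$ for some $r\in\Z^2$ with $0<|r|^2\ll S$. Write $r=\gamma(r_1,r_2)$ with $\gamma\geq1$ and $r_1,r_2$ coprime. Complete $\eta'=r_2\eta_1-r_1\eta_2$ to a basis $\eta',\eta''$ of $\Lambda$ in which the second coordinate of $x_1\eta_1+x_2\eta_2$ is $r_1x_1+r_2x_2$. The second coordinate of $\gamma\beta$ is then the integer $r\cdot\theta$. So $\gamma\beta\equiv\theta'\eta'\pmod\Lambda$, where $\theta'=a'/n$ with an integer $0\leq a'<n$. Hence $\gamma P$ has a logarithm $u'$ with
$$|u'-\theta'\eta'|=\gamma\varepsilon_0.$$
Moreover, $\Omega'=\max\{1,|\eta'|\}$ satisfies $\gamma\Omega'\ll S^{1/2}$.

Now take $g=1$ with the data $\gamma P$, $\eta'$, $\theta'$. The value of $S$ is the same as before. If (\ref{Condition}) holds for these data, Lemma \ref{Lem-Determinant} gives
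$$\log\frac1{\gamma\varepsilon_0}\leq O\left(S^4\Omega'^4\bigl(1+d\gamma^2\hh(P)\bigr)\right),$$
which yields (\ref{Goal}).

If it fails, then $r'\theta'\in\Z$ for a positive integer $r'\ll S^{1/2}\Omega'$, and $r'\gamma\ll S$. The point $r'\gamma P\neq O$ has the logarithm $r'u'$, whose distance from $\Lambda$ is at most $r'\gamma\varepsilon_0$. By (\ref{Pole}) and (\ref{Liouville}),
$$\log\frac1{r'\gamma\varepsilon_0}\leq O\left(d\bigl(S^2\hh(P)+1\bigr)\right),$$
which again yields (\ref{Goal}).
\end{proof}

\section{Proof of Theorem \ref{Thm-Main}}\label{Sec-Proof}

We now insert the local estimates in (\ref{Main}).

\begin{Lem}\label{Lem-Sum}
Let $n\geq\max\{3,d\}$ and $Y\geq1$. Suppose that no primitive divisor of $\mathfrak{D}_n$ lies above a rational prime $p>Y$. Then
$$n^2\ll2^{\omega(n)}(\log n)^8\left(d^9+d^{2f+4}+d^4Y^{2f+1}+d^6Y\right).$$
\end{Lem}

\begin{proof}
Let $\mathcal{P}$ consist of $\infty$, the primes dividing $N_{k/\Q}\Delta$, the primes $p\leq Y$, and the primes $p\mid n$ with $p\leq fd+1$. By Proposition \ref{Prop-Nonprimitive}, the primes outside $\mathcal{P}$ contribute at most $\log n$ to the left side of (\ref{Main}).

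For $p\in\mathcal{P}$ we use
$$|\Phi_\iota|\leq2^{\omega(n)}\max_{m\mid n}\ell_\iota(mP)$$
together with Propositions \ref{Prop-Finite} and \ref{Prop-Infinite}. We have $|\mathcal{P}|\ll Y+\log n$ and
$$\sum_{p\in\mathcal{P},\,p<\infty}p^{2f}\ll Y^{2f+1}+d^{2f}\log n.$$
Therefore (\ref{Main}) gives
\begin{align*}
2^{-\omega(n)}n^2\,\hh(P)\ll{}&(d\log n)^6\bigl(1+d\,\hh(P)\bigr)+\left(Y^{2f+1}+d^{2f}\log n\right)d^4\,\hh(P)\\
&+(Y+\log n)(d^3+\log n).
\end{align*}
Divide by $\hh(P)$. Theorem III gives $1/\hh(P)\ll d^3(\log n)^2$, and the lemma follows.
\end{proof}

\begin{Lem}\label{Lem-End}
Let $0<\epsilon<1$, $n>d^{\kappa+\epsilon}$, and $Y=(n^{2-\epsilon}d^{-4})^{1/(2f+1)}$. If no primitive divisor of $\mathfrak{D}_n$ lies above a rational prime $p>Y$, then $n$ is bounded effectively in terms of $E$, $k$, and $\epsilon$.
\end{Lem}

\begin{proof}
We may assume that $n\geq3$. Since $\kappa\geq9/2$, we have $d\leq n^{2/9}$ and $1\leq Y\leq(n^2d^{-4})^{1/3}$. The terms in Lemma \ref{Lem-Sum} satisfy
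\begin{gather*}
d^9+d^{2f+4}\leq2d^{2\kappa}\leq2n^{2\kappa/(\kappa+\epsilon)},\qquad d^4Y^{2f+1}=n^{2-\epsilon},\\
d^6Y\leq n^{2/3}d^{14/3}\leq n^{46/27}.
\end{gather*}
Each of these exponents of $n$ is less than $2$. So $n^{c}\ll2^{\omega(n)}(\log n)^8$ for an explicit $c=c(f,\epsilon)>0$. As $\omega(n)\ll\log n/\log\log n$, this bounds $n$ effectively.
\end{proof}

Theorem \ref{Thm-Main} follows on taking for $C$ the bound of Lemma \ref{Lem-End}.

\begin{Rk}
\begin{itemize}
\item[(1)] In Lemma \ref{Lem-End} we have $Y\geq n^{1/(18f+9)}$. After enlarging $C$, the primitive divisor therefore avoids any prescribed finite set of rational primes. In particular, it can be taken prime to $\Delta$, and Theorem \ref{Thm-Main} holds for every Weierstrass equation of $E$ over $k$.
\item[(2)] Some power of $d$ is necessary. Let $n\geq3$ be odd and write $x(nP)=\varphi_n(x)/\psi_n(x)^2$, where $\varphi_n,\psi_n\in\mathcal{O}_k[x]$ and $\deg\psi_n=(n^2-1)/2$. Choose $P$ with $\psi_n(x(P))=(1+\sqrt2)^j$. For large $j$ the height of $x(P)$ is large, so $P$ has infinite order. Its degree over $k$ is less than $2n^2$. Since $\psi_n(x(P))$ is a unit, every prime dividing $\mathfrak{D}_n$ divides $\mathfrak{D}_1$. Thus there are arbitrarily large $n>(d/2)^{1/2}$ for which some point of degree $d$ has no primitive divisor at the index $n$.
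\end{itemize}
\end{Rk}

\begin{thebibliography}{99}

\bibitem{AG} M. Ably and \'E. Gaudron, Approximation diophantienne sur les courbes elliptiques \`a multiplication complexe, C. R. Math. Acad. Sci. Paris 337 (2003), 629--634.

\bibitem{BL} Yu. Bilu and F. Luca, Binary polynomial power sums vanishing at roots of unity, Acta Arith. 198 (2021), 195--217; arXiv:2005.05500.

\bibitem{BoLe} W. Bosma and H. W. Lenstra, Jr., Complete systems of two addition laws for elliptic curves, J. Number Theory 53 (1995), 229--240.

\bibitem{CH} J. Cheon and S. Hahn, The orders of the reductions of a point in the Mordell--Weil group of an elliptic curve, Acta Arith. 88 (1999), 219--222.

\bibitem{Da} S. David, Minorations de formes lin\'eaires de logarithmes elliptiques, M\'em. Soc. Math. France 62 (1995).

\bibitem{EMW} G. Everest, G. McLaren, and T. Ward, Primitive divisors of elliptic divisibility sequences, J. Number Theory 118 (2006), 71--89.

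\bibitem{Ga} \'E. Gaudron, \'Etude du cas rationnel de la th\'eorie des formes lin\'eaires de logarithmes, J. Number Theory 127 (2007), 220--261.

\bibitem{In} P. Ingram, Elliptic divisibility sequences over certain curves, J. Number Theory 123 (2007), 473--486.

\bibitem{IS} P. Ingram and J. H. Silverman, Uniform estimates for primitive divisors in elliptic divisibility sequences, in: Number Theory, Analysis and Geometry, Springer, 2012.

\bibitem{La} M. Laurent, Linear forms in two logarithms and interpolation determinants, Acta Arith. 66 (1994), 181--199.

\bibitem{Ma} D. W. Masser, Counting points of small height on elliptic curves, Bull. Soc. Math. France 117 (1989), 247--265.

\bibitem{Ph} P. Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs, Bull. Soc. Math. France 114 (1986), 355--383; errata, ibid. 115 (1987), 397--398.

\bibitem{Sca} T. Scanlon, $p$-adic distance from torsion points of semi-abelian varieties, J. Reine Angew. Math. 499 (1998), 225--236.

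\bibitem{Sch} A. Schinzel, Primitive divisors of the expression $A^n-B^n$ in algebraic number fields, J. Reine Angew. Math. 268/269 (1974), 27--33.

\bibitem{Si88} J. H. Silverman, Wieferich's criterion and the $abc$-conjecture, J. Number Theory 30 (1988), 226--237.

\bibitem{Si} J. H. Silverman, The Arithmetic of Elliptic Curves, 2nd ed., Springer, 2009.

\bibitem{Ste} C. L. Stewart, Primitive divisors of Lucas and Lehmer numbers, in: Transcendence Theory: Advances and Applications, Academic Press, 1977, 79--92.

\bibitem{Str} M. Streng, Divisibility sequences for elliptic curves with complex multiplication, Algebra Number Theory 2 (2008), 183--208.

\bibitem{TV} J. Tate and J. F. Voloch, Linear forms in $p$-adic roots of unity, Internat. Math. Res. Notices (1996), no. 12, 589--601.

\bibitem{Ve} M. Verzobio, Some effectivity results for primitive divisors of elliptic divisibility sequences, Pacific J. Math. 325 (2023), 331--351; arXiv:2001.02987.

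\bibitem{Ya} J. W. Yap, Uniform bounds on $S$-integral torsion points for $\mathbb{G}_m$ and elliptic curves, arXiv:2302.01562.

\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, Monatsh. Math. Phys. 3 (1892), 265--284.

\end{thebibliography}

\end{document}
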